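\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\iS}[1]{\int_{\S^d}{#1}\;d\mu}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E_p}
\newcommand{\Hone}{\mathrm H^1(\S^d)}

\title[Interpolation on the sphere: short proofs]{Interpolation on the sphere:\\ short proofs of a counter-example\\ and of an improved inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Interpolation inequalities; heat flow; carr\'e du champ; Bakry--\'Emery exponent; improved inequalities}

\begin{document}

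\begin{abstract}
Dolbeault, Esteban and Loss proved that the deficit of the sharp interpolation inequality on the sphere may increase along the heat flow above the Bakry--\'Emery exponent, and that the constant of the inequality improves when a barycenter vanishes. We give elementary proofs of both results, without nonlinear flows. The counter-example is a single function, the same for all exponents, and is checked by two integrations by parts in one variable. The improvement is deduced from the unconstrained inequality and a Taylor expansion, with no compactness argument.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $d\mu$ be the uniform probability measure on the unit sphere $\S^d\subset\R^{d+1}$ and let $\nrm\cdot q$ be the norm of $\mathrm L^q(\S^d,d\mu)$. Our starting point is the sharp inequality
\begin{equation}\label{GNS}
\nrm{\nabla u}2^2+\frac d{p-2}\,\nrm u2^2\ge\frac d{p-2}\,\nrm up^2\quad\forall\,u\in\Hone\,.
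\end{equation}
It holds for every finite $p$ with $2<p\le2^*$, where $2^*:=2\,d/(d-2)$ if $d\ge3$ and $2^*:=\infty$ if $d\le2$: see~\cite{BVV,Beckner}. D.~Bakry and M.~\'Emery~\cite{BE1,BE2} had obtained it earlier in the range
\[
p\le2^\#:=\frac{2\,d^2+1}{(d-1)^2}\qquad(2^\#:=\infty\mbox{ if }d=1)\,,
\]
by showing that the \emph{deficit}, that is, the difference of the two sides, is nonincreasing when $|u|^p$ follows the heat flow. Nonlinear diffusions reach the remaining exponents~\cite{Demange,DEL14}.

The main result of J.~Dolbeault, M.J.~Esteban and M.~Loss in~\cite{DEL} is a \emph{counter-example} to this monotonicity for $p>2^\#$ \cite[Proposition~2.1]{DEL}. It comes with an \emph{improved inequality} for functions such that $|u|^p$ has its barycenter at the origin \cite[Theorem~2.2]{DEL}. Our purpose is to give simpler proofs of these two statements, in their full range. The counter-example takes half a page and relies on no earlier result. For the improved inequality we quote~\eqref{GNS} itself, but neither its equality cases nor any remainder estimate. Apart from that, we use only textbook facts: the first eigenspaces of the Laplace--Beltrami operator $\Delta$, Bochner's formula and basic properties of the heat equation.

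The statements are in Section~\ref{Sec:Results}, where they are compared with earlier work. Section~\ref{Sec:Tools} collects a few formulas, and the proofs occupy Sections~\ref{Sec:Counter} and~\ref{Sec:Improved}.

\section{Monotonicity and constrained inequalities}\label{Sec:Results}

For $p>2$, let us set
\[
\I[u]:=\nrm{\nabla u}2^2\,,\quad\E[u]:=\frac{\nrm up^2-\nrm u2^2}{p-2}\,,\quad\kappa:=1-\frac{(d-1)^2}{d\,(d+2)}\,(p-1)\,.
\]
Then~\eqref{GNS} reads $\I\ge d\,\E$. We have $\kappa=1$ if $d=1$, and
\[
\kappa=\frac{(d-1)^2}{d\,(d+2)}\,(2^\#-p)\quad\mbox{if}\quad d\ge2\,.
\]
Smooth positive functions $u$ will evolve according to
\begin{equation}\label{Heat}
\frac{\partial\rho}{\partial t}=\Delta\rho\,,\quad\rho=u^p\,.
\end{equation}
We write $z:=x_{d+1}$ for the last coordinate of $x\in\S^d$.

\begin{prop}\label{Prop:Counter}
Let $d\ge2$, $p>2$ and $a>1$. If $u$ solves~\eqref{Heat} with $u(0,x)=(a+z)^{1-d}$, then
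\[
\frac d{dt}\Big(\I[u]-d\,\E[u]\Big)_{|t=0}=\frac{2\,d\,(d-1)^4}{d+2}\,(p-2^\#)\iS{\frac{(1-z^2)^2}{(a+z)^{2d+2}}}\,.
\]
In particular, this derivative is positive for every $p>2^\#$.
\end{prop}

The example of~\cite[Section~4]{DEL} is also a power of an affine function. There the power depends on $p$ through an endpoint of the range of admissible nonlinear diffusions, and the sign of the derivative is found, for $d\ge3$ and $p<2^*$, by comparing the roots of two quadratic polynomials. The case $p=2^*$ has a separate, indirect proof based on the conformal family of optimizers. With the power $1-d$, the factor $p-2^\#$ appears directly and there are no cases to distinguish.

\medskip We turn to the constrained problem. A function $u$ is called \emph{balanced} if
\[
\iS{x_i\,|u|^p}=0\,,\quad i=1,\ldots,d+1\,.
\]
(The range $i\le d$ printed in \cite[Theorem~2.2]{DEL} has to be read in this way, as in the rest of that paper. Otherwise $1+\varepsilon\,z$ would rule out any improvement.) Let $\Lambda$ and $\Lambda^\star$ be the largest constants such that
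\begin{equation}\label{Constants}
\I[u]\ge\Lambda\,\E[u]\quad\mbox{and}\quad\I[u]\ge\Lambda^\star\,\nrm{u-\bar u}2^2\,,\quad\mbox{with}\quad\bar u:=\iS u\,,
\end{equation}
for all nonnegative balanced $u\in\Hone$. The first inequality then holds for all balanced functions, since it is unchanged when $u$ is replaced by $|u|$.

\begin{thm}\label{Thm:Improved}
Let $d\ge1$ and $p\in(2,2^*)$, or $d\ge3$ and $p=2^*$. Then $\Lambda^\star>d$ and $\Lambda>d$. If in addition $p\le2^\#$, then
\begin{equation}\label{Estimate}
\Lambda\ge d+\kappa\,(\Lambda^\star-d)\,.
\end{equation}
\end{thm}

Several approaches to $\Lambda>d$ are already available.

\smallskip\noindent$\bullet$ In~\cite{DEL}, the proof is a contradiction argument, written for functions of $z$. It rests on a strictly convex refinement of~\eqref{GNS} obtained by nonlinear flows in~\cite{Demange,DEKL}.

\smallskip\noindent$\bullet$ For $p<2^*$, R.L.~Frank~\cite{Frank} proved a stability estimate for~\eqref{GNS} by compactness. G.~Brigati, J.~Dolbeault and N.~Simonov~\cite[Theorem~7]{BDS} bounded the deficit from below by an explicit multiple of the energy of the spherical harmonics of degree at least two. Their bound gives $\Lambda>d$ once $\Lambda^\star>d$ is known. It depends on the sharp Hardy--Littlewood--Sobolev inequality, the Funk--Hecke formula and estimates on quotients of Gamma functions.

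\smallskip\noindent$\bullet$ For $p=2^*$, the improvement is due to S.-Y.A.~Chang and P.~Yang~\cite{CY}, after T.~Aubin~\cite{Aubin}; see also~\cite{Li}, and~\cite{WZ} for an explicit constant if $d\ge5$. A recent preprint of J.~Wei, Z.~Yan and Z.~Ye~\cite{WYY} obtains the optimal value $\Lambda=2^{2/d}\,d$, using concentration-compactness and a classification of stable critical points.

\smallskip Here we average~\eqref{GNS} over the functions $(1\pm\varepsilon\,x_i)\,u$. This improves the constant unless $u$ is close to a constant function, and in that case $\Lambda^\star>d$ is enough. Summing second variations in the directions $x_i\,u$ at a balanced optimizer is the argument of R.L.~Frank and E.H.~Lieb~\cite{FL}, which has its origin in~\cite{Hersch}. Products of $u$ with functions of the coordinates also appear in~\cite{Aubin}, and affine multiples of a critical point in~\cite{WYY}. What we add is that, at a fixed $\varepsilon>0$, the computation gives a useful bound for every balanced function, so that no optimizer has to be found. Treating a neighborhood of the optimizers separately is classical since~\cite{BiEg}. For~\eqref{Estimate} we keep the heat flow argument of~\cite{DEL}, which we carry out on the whole sphere.

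\section{The heat flow and the ultraspherical operator}\label{Sec:Tools}

For a smooth positive function $u$ on $\S^d$, let
\[
\mathsf R:=\nrm{\Delta u}2^2-d\,\I[u]\quad\mbox{and}\quad\mathsf T:=\iS{\frac{|\nabla u|^2}u\,\Delta u}\,.
\]
Equation~\eqref{Heat} preserves $\nrm up$ and amounts to $\partial_tu=\Delta u+(p-1)\,|\nabla u|^2/u$. Multiplying by $u$ and by $\Delta u$ and integrating, we find
\[
\frac d{dt}\E[u]=-\,2\,\I[u]\quad\mbox{and}\quad\frac d{dt}\I[u]=-\,2\,\nrm{\Delta u}2^2-2\,(p-1)\,\mathsf T\,.
\]
Hence, for any $\lambda\in\R$,
\begin{equation}\label{Derivative}
-\,\frac12\,\frac d{dt}\Big(\I[u]-\lambda\,\E[u]\Big)=\mathsf R+(p-1)\,\mathsf T-(\lambda-d)\,\I[u]\,.
\end{equation}

With $\nu:=1-z^2$, we have $|\nabla z|^2=\nu$ and $\Delta z=-\,d\,z$. Therefore any smooth function $\varphi$ of $z\in[-1,1]$ satisfies
\begin{equation}\label{Ultra}
|\nabla\varphi|^2=\nu\,|\varphi'|^2\,,\quad\Delta\varphi=\nu\,\varphi''-d\,z\,\varphi'\,.
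\end{equation}
The last expression is the \emph{ultraspherical} operator. Integrating the divergence of $\varphi\,\nabla z$ gives
\begin{equation}\label{IBP}
\iS{\nu\,\varphi'}=d\iS{z\,\varphi}\,.
\end{equation}

\section{The counter-example}\label{Sec:Counter}

\begin{proof}[Proof of Proposition~\ref{Prop:Counter}]
Let $v:=a+z$, $u:=v^{1-d}$ and
\[
f:=(d-1)\,\nu\,v^{-d-1}\,,\quad g:=(d-1)\,z\,v^{-d}\,.
\]
By~\eqref{Ultra},
\[
\Delta u=d\,(f+g)\,,\quad|\nabla u|^2=(d-1)^2\,\nu\,v^{-2d}=(d-1)\,f\,u\,.
\]
Formula~\eqref{IBP} with $\varphi=(d-1)^2\,z\,v^{-2d}$ and with $\varphi=(d-1)^2\,\nu\,v^{-2d-1}$ gives respectively
\[
\I[u]=d\iS{(2\,f\,g+g^2)}\quad\mbox{and}\quad\iS{f\,g}=-\,\frac{2\,d+1}{d+2}\,\nrm f2^2\,.
\]
The first identity computes $\mathsf R$ and the second one computes $\mathsf T$:
\[
\mathsf R=d^2\,\nrm f2^2\,,\quad\mathsf T=d\,(d-1)\iS{f\,(f+g)}=-\,\frac{d\,(d-1)^2}{d+2}\,\nrm f2^2\,.
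\]
Thus $\mathsf R+(p-1)\,\mathsf T=\kappa\,d^2\,\nrm f2^2$, and~\eqref{Derivative} with $\lambda=d$ is the announced formula.
\end{proof}

\begin{remark}\label{Rem:AnyLambda}
Let $a=1+\varepsilon$. The law of $z$ is proportional to $\nu^{d/2-1}\,dz$, and the change of variables $z=-1+\varepsilon\,s$ shows that $\nrm f2^2$ and $\I[u]$ are of exact order $\varepsilon^{-3d/2}$ and $\varepsilon^{1-3d/2}$ as $\varepsilon\to0_+$. By~\eqref{Derivative}, if $p>2^\#$, there is no $\lambda\in\R$ for which $\I-\lambda\,\E$ is nonincreasing along all solutions of~\eqref{Heat}. In particular, $\I$ itself may increase.
\end{remark}

\section{Improved inequalities}\label{Sec:Improved}

This section contains the proof of Theorem~\ref{Thm:Improved}. We recall that the first three eigenvalues of $-\Delta$ are $0$, $d$ and $2\,(d+1)$, and that the eigenspace of $d$ is spanned by the coordinates. By~\eqref{GNS} and the Poincar\'e inequality,
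\begin{equation}\label{SP}
\nrm hp^2\le\frac{p-1}d\,\nrm{\nabla h}2^2\quad\mbox{if}\quad\bar h=0\,.
\end{equation}
We begin with the constrained Poincar\'e constant.

\begin{prop}\label{Prop:Poincare}
We have $\Lambda^\star\ge d+1/(18\,p^3)$.
\end{prop}

\begin{proof}
Let $u\ge0$ be balanced, with $\bar u=1$. We write $u=1+\ell+w$, where $\ell(x)=b\cdot x$ and $w$ is orthogonal to the affine functions. Then $\nrm\ell2^2=|b|^2/(d+1)$, and $b=(d+1)\iS{x\,u}$ satisfies $|b|\le d+1$ because $u\ge0$. With $\ell_+:=\max\{\ell,0\}$, we have the pointwise bound
\[
\ell\,(u^p-1)\ge p\,\ell_+^2-|b|\,\big((1+|w|)^p-1\big)\,.
\]
Where $\ell\ge0$, it follows from $u^p-1\ge p\,(\ell+w)$ and $p\,|w|\le(1+|w|)^p-1$. Where $\ell<0$, it follows from $0\le u\le1+|w|$. The left-hand side has integral zero, so that
\[
\frac{p\,|b|}{2\,(d+1)}\le\big(1+\nrm wp\big)^p-1\,.
\]
If $\nrm wp\le1/p$, the right-hand side is at most $2\,p\,\nrm wp$. Otherwise we use $|b|\le d+1$. In both cases $|b|\le2\,p\,(d+1)\,\nrm wp$, and~\eqref{SP} yields
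\[
\nrm{u-1}2^2\le\big(4\,p^2\,(d+1)+1\big)\,\nrm wp^2\le9\,p^3\,\nrm{\nabla w}2^2\,.
\]
We conclude with $\I[u]-d\,\nrm{u-1}2^2=\nrm{\nabla w}2^2-d\,\nrm w2^2\ge\frac12\,\nrm{\nabla w}2^2$.
\end{proof}

The following standard expansion will be used twice, with two different measures. We set $r:=\min\{p,3\}>2$.

\begin{lemma}\label{Lem:Taylor}
There is a constant $C=C(p)$ with the following property. If $m$ is a probability measure, $\int h\,dm=0$ and $\eta:=\nrm h{\mathrm L^p(m)}\le1$, then
\[
\Big|\,\nrm{1+h}{\mathrm L^p(m)}^2-1-(p-1)\,\nrm h{\mathrm L^2(m)}^2\Big|\le C\,\eta^r\,.
\]
\end{lemma}

\begin{proof}
By considering $|s|\le1/2$ and $|s|>1/2$ separately, we see that
\[
|1+s|^p=1+p\,s+\tfrac12\,p\,(p-1)\,s^2+O\big(|s|^r+|s|^p\big)\quad\forall\,s\in\R\,.
\]
Hence $y:=\int|1+h|^p\,dm-1=\frac12\,p\,(p-1)\,\nrm h{\mathrm L^2(m)}^2+O(\eta^r)$. Since $y\ge0$ by Jensen's inequality and $y=O(\eta^2)$, we have $(1+y)^{2/p}=1+2\,y/p+O(\eta^4)$.
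\end{proof}

The next estimate takes the place of the nonlinear flow.

\begin{prop}\label{Prop:Average}
There is a constant $C_1=C_1(d,p)$ such that, for any balanced function $u\in\Hone$ and any $\tau\in\big(0,\frac1{d+1}\big]$,
\[
d\,\big(1+(p-1)\,\tau\big)\,\E[u]\le(1+\tau)\,\I[u]+C_1\,\tau^{r/2}\,\nrm up^2\,.
\]
\end{prop}

\begin{proof}
We may assume that $\nrm up=1$. Let $\varepsilon:=\sqrt{(d+1)\,\tau}$ and denote by $\langle\cdot\rangle$ the average over the $2\,(d+1)$ functions $\chi=1\pm\varepsilon\,x_i$. Since $\sum_ix_i^2=1$ and $\sum_i|\nabla x_i|^2=d$, we have at every point
\[
\langle\chi^2\rangle=1+\tau\,,\quad\langle\chi\,\nabla\chi\rangle=0\,,\quad\langle|\nabla\chi|^2\rangle=d\,\tau\,.
\]
As $u$ is balanced, Lemma~\ref{Lem:Taylor} applies to $dm=|u|^p\,d\mu$ and $h=\pm\,\varepsilon\,x_i$, and gives
\[
\big\langle\nrm{\chi\,u}p^2\big\rangle\ge1+(p-1)\,\tau-C\,\varepsilon^r\,.
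\]
We write~\eqref{GNS} for each function $\chi\,u$ and take the average:
\[
(1+\tau)\,\I[u]+\Big(d\,\tau+\frac{d\,(1+\tau)}{p-2}\Big)\,\nrm u2^2\ge\frac d{p-2}\,\big(1+(p-1)\,\tau-C\,\varepsilon^r\big)\,.
\]
The coefficient of $\nrm u2^2$ is equal to $\frac d{p-2}\,\big(1+(p-1)\,\tau\big)$, and the result follows.
\end{proof}

\begin{proof}[Proof of $\Lambda>d$]
Let $u\ge0$ be balanced, with $\bar u=1$, and let $0<\delta\le d/(p-1)$.

If $\I[u]\le\delta$, then $\nrm{u-1}p\le1$ by~\eqref{SP}. Lemma~\ref{Lem:Taylor} with $m=\mu$ and $h=u-1$ shows that, for some $C_2=C_2(d,p)$,
\[
\E[u]\le\nrm{u-1}2^2+C_2\,\I[u]^{r/2}\le\Big(\frac1{\Lambda^\star}+C_2\,\delta^{r/2-1}\Big)\,\I[u]\,.
\]
By Proposition~\ref{Prop:Poincare}, we can fix $\delta=\delta(d,p)$ so that the last factor in parentheses is less than $1/d$.

If $\I[u]>\delta$, then $\nrm up^2\le2+2\,\nrm{u-1}p^2\le4\,\I[u]/\delta$ by~\eqref{SP}, and Proposition~\ref{Prop:Average} gives
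\[
d\,\E[u]\le\frac{1+\tau+4\,C_1\,\tau^{r/2}/\delta}{1+(p-1)\,\tau}\;\I[u]\,.
\]
Since $p>2$ and $r>2$, the quotient is less than $1$ for some small $\tau=\tau(d,p)$.
\end{proof}

It remains to prove~\eqref{Estimate}. We need a form of the \emph{carr\'e du champ} computation of~\cite{BE2,DEL14}. The square is completed as in \cite[Section~5]{DEL}.

\begin{lemma}\label{Lem:Bochner}
Any smooth positive function $u$ on $\S^d$ satisfies
\[
(d-1)^2\,\mathsf R+d\,(d+2)\,\mathsf T\ge0\,,\quad\mbox{that is,}\quad\mathsf R+(p-1)\,\mathsf T\ge\kappa\,\mathsf R\,.
\]
\end{lemma}

\begin{proof}
Let $L$ and $M$ be the trace-free parts of the Hessian $\nabla^2u$ and of $\nabla u\otimes\nabla u/u$, and let $\mathsf J:=\iS{|\nabla u|^4/u^2}$. Bochner's formula, and the integration of the divergence of $|\nabla u|^2\,\nabla u/u$, give
\[
\nrm{\nabla^2u}2^2=\nrm{\Delta u}2^2-(d-1)\,\I[u]\,,\quad2\iS{\frac{\nabla^2u\,(\nabla u,\nabla u)}u}=\mathsf J-\mathsf T\,.
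\]
After removing the traces, we obtain
\[
\nrm L2^2=\frac{d-1}d\,\mathsf R\,,\quad\iS{L:M}=\frac{\mathsf J}2-\frac{d+2}{2\,d}\,\mathsf T\,,\quad\nrm M2^2=\frac{d-1}d\,\mathsf J\,.
\]
If $d=1$, then $L=0$ and $3\,\mathsf T=\mathsf J\ge0$. If $d\ge2$, the terms in $\mathsf J$ cancel in
\[
\frac d{d-1}\,\nrm{(d-1)\,L-d\,M}2^2=(d-1)^2\,\mathsf R+d\,(d+2)\,\mathsf T\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{Estimate}]
Here $\kappa\ge0$. Let $\lambda:=d+\kappa\,(\Lambda^\star-d)$ and let $u$ solve~\eqref{Heat} with a smooth, positive, balanced initial datum. It stays balanced, because $\frac d{dt}\iS{x\,\rho}=-\,d\iS{x\,\rho}$. By~\eqref{Constants},
\[
\I[u]^2=\Big(\iS{(u-\bar u)\,\Delta u}\Big)^2\le\frac{\I[u]}{\Lambda^\star}\,\nrm{\Delta u}2^2\,,
\]
so that $\mathsf R\ge(\Lambda^\star-d)\,\I[u]$. By~\eqref{Derivative} and Lemma~\ref{Lem:Bochner}, $\I[u]-\lambda\,\E[u]$ is nonincreasing. It tends to $0$ as $t\to\infty$, since $\rho$ converges in $C^1$ to a positive constant. It is therefore nonnegative at $t=0$.

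Now let $u\in\Hone\setminus\{0\}$ be nonnegative and balanced. The functions $u_n:=e^{\Delta/n}u$ are smooth and positive, and converge to $u$ in $\Hone$, hence in $\mathrm L^p$. The matrices $B_n:=\iS{x\otimes x\;u_n^p}$ have a positive definite limit, so that $c_n:=B_n^{-1}\iS{x\,u_n^p}\to0$. For $n$ large, $(1-c_n\cdot x)^{1/p}\,u_n$ is smooth, positive and balanced, and it converges to $u$ in $\Hone$. Thus $\I[u]\ge\lambda\,\E[u]$, and Theorem~\ref{Thm:Improved} is proved.
\end{proof}

\section*{Concluding remarks}

Lemma~\ref{Lem:Bochner} explains the choice of the initial datum in Proposition~\ref{Prop:Counter}. If $d\ge2$ and $u=v^{1-d}$, then $(d-1)\,L-d\,M$ is the trace-free part of $-\,(d-1)^2\,v^{-d}\,\nabla^2v$, which vanishes when $v$ is affine. The counter-example is thus an equality case of the estimate behind the Bakry--\'Emery method. That estimate does not involve $p$, which is why one function serves for all exponents. The computation of Section~\ref{Sec:Counter} uses only~\eqref{Ultra} and~\eqref{IBP}, and so applies to the ultraspherical operator with any real parameter $d>1$.

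The constants of Section~\ref{Sec:Improved} can be tracked, so the proof gives a computable lower bound for $\Lambda-d$ on both sides of $2^\#$. This bound is crude, and the method does not determine $\Lambda$ or $\Lambda^\star$. We have not revisited the complementary results of~\cite{DEL} on the logarithmic Sobolev inequality and on antipodal symmetry.

\end{document}
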